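\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
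\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Failures of the integral Hasse principle]{Counting failures of the integral Hasse principle for stacky curves of signature $(2,2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a class group criterion for $Ax^2+By^2=Cz^n$ to have a primitive integer solution, for arbitrary coefficients and odd $n$. We use it to prove that the number of pairs $|B|,|C|<T$ for which $x^2+By^2=Cz^3$ violates the integral Hasse principle is asymptotic to $cT^2(\log T)^{-5/6}\log\log T$. In particular, $100\%$ of the everywhere locally soluble equations in this family are soluble. The latter statement extends to all powers of $3$, and for every odd $n$ we show that it is equivalent to a bound on the typical $n$-torsion in quadratic class groups.
\end{abstract}

\maketitle
\tableofcontents

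\section{Introduction}

A conic over $\Q$ with points in every completion has a rational point. For integral points on stacky curves, the corresponding statement breaks down before the genus reaches $1$: Bhargava and Poonen \cite{BP} proved it in genus less than $\frac12$ and disproved it in genus $\frac12$. It is natural to ask how often it fails in the range $\frac12\le g<1$.

A basic family in this range comes from the generalized Fermat equations
\begin{equation}\label{eq:gfe}
Ax^2+By^2=Cz^n,\qquad ABC\ne0,\quad n\ge3\text{ odd}.
\end{equation}
Let $\Y_{A,B,C}$ be the quotient of the punctured surface \eqref{eq:gfe} by $\mathbb G_m$, acting with weights $(n,n,2)$. Its generic fiber is a stacky curve of genus $(n-1)/n$. It has a point over $\Z$ or $\Z_p$ exactly when \eqref{eq:gfe} has a \emph{primitive} solution there, meaning that $x,y,z$ generate the unit ideal. Real points always exist. We write $\Y_{B,C}=\Y_{1,B,C}$.

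\begin{definition}
We call $\Y_{A,B,C}$ \emph{soluble} if it has a $\Z$-point, and \emph{locally soluble} if it has a $\Z_p$-point for every $p$. It \emph{fails the integral Hasse principle} if it is locally soluble but not soluble.
\end{definition}

Darmon and Granville \cite[\S8]{DG} found a class group obstruction to solubility, and Santens \cite{San} later showed that finite descent explains all failures in genus less than $1$. Duque-Rosero, Keyes, Kobin, Roy, Sankar and Wang \cite{DKKRSW} made the case $A=1$ explicit. Their class group criterion requires coprimality conditions and detects a restricted set of points. They reach general $(B,C)$ by a sequence of reductions, and leave open the case where $A$ is not squarefree \cite[\S6.6]{DKKRSW}. Our starting point is a single criterion that covers all coefficients. If $-AB$ is a square, there is a primitive solution with $z=0$, so we exclude that case.

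\begin{thmx}\label{thm:A}
Suppose that $-AB$ is not a square. Put $\OO=\Z[\sqrt{-AB}]$ and $G=\Pic(\OO)/n\Pic(\OO)$. There are explicit subsets $W_p(\ell)\subseteq G$, indexed by primes $p$ and integers $\ell\ge0$, with $W_p(0)=\{0\}$ for $p\nmid 2AB$, such that for every $C\neq0$:
\begin{enumerate}
\item[(i)] $\Y_{A,B,C}(\Z_p)\ne\emptyset$ if and only if $W_p(v_p(C))\ne\emptyset$;
\item[(ii)] $\Y_{A,B,C}(\Z)\ne\emptyset$ if and only if $0\in\sum_pW_p(v_p(C))$.
\end{enumerate}
\end{thmx}

Let $N_n(T)$ and $N_n^\loc(T)$ count the pairs $0<|B|,|C|<T$ for which $\Y_{B,C}$ is soluble and locally soluble, respectively. It is shown in \cite[\S7]{DKKRSW} that
\[
N_n^\loc(T)\asymp\frac{T^2}{\sqrt{\log T}}\qquad\text{and}\qquad\liminf_{T\to\infty}\frac{N_3(T)}{N_3^\loc(T)}>0.00988 .
\]
Our main theorem shows that the ratio tends to $1$, and counts the exceptions.

\begin{thmx}\label{thm:B}
There are constants $c>0$ and $c'$ such that
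\[
N_3^\loc(T)-N_3(T)=\frac{T^2}{(\log T)^{5/6}}\Bigl(c\log\log T+c'+O\bigl((\log T)^{-1/100}\bigr)\Bigr).
\]
\end{thmx}

Thus the proportion of failures among locally soluble curves has exact order $(\log T)^{-1/3}\log\log T$. The constant $c$ is the product of local densities in \eqref{eq:c}.

\subsection{Approach via characters}
Fix $B$. A split prime dividing $C$ once contributes a pair $\{\pm g_p\}$ to the sum in Theorem~\ref{thm:A}, and the question is whether some choice of signs gives $0$. For $n=3$, a fourth moment computation shows that almost every failure is detected by one cubic character of $G$. Such characters correspond to cubic fields, and counting these fields gives the main term.

The difficulty is that a few $B$ with large $G$ might contribute more than all the others. The Davenport--Heilbronn theorem \cite{DH} bounds the mean of $\#G$, which is not enough to exclude this. We need a truncated second moment of the $3$-torsion of quadratic class groups, losing less than a small power of $\log T$. The bound $O(T^{23/18+\eps})$ of Heath-Brown and Pierce \cite{HBP} for the full second moment is too large for this purpose, so we prove the required estimate directly (Proposition~\ref{prop:moment}).

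\subsection{Statistics for general $n$}
Put
\[
k_n(B)=\frac{\log\#\Cl(\Q(\sqrt{-B}))[n]}{\log 2},
\]
and let $\Phi$ be the standard normal distribution function.

\begin{thmx}\label{thm:C}
Fix an odd $n\ge3$. Uniformly for all but $o(T)$ of the integers $|B|<T$,
\[
\frac{\#\{0<|C|<T:\Y_{B,C}\text{ soluble}\}}{\#\{0<|C|<T:\Y_{B,C}\text{ locally soluble}\}}
=\Phi\left(\frac{\frac12\log\log T-k_n(B)}{\sqrt{\frac12\log\log T}}\right)+o(1).
\]
\end{thmx}

\begin{corx}\label{cor:D}
For odd $n\geq3$ there is $\kappa_n>0$ with $N_n^\loc(T)\sim\kappa_nT^2/\sqrt{\log T}$. We have $N_n(T)\sim N_n^\loc(T)$ if and only if, for every fixed $u>0$,
\begin{equation}\label{eq:cond}
k_n(B)\le\tfrac12\log\log T-u\sqrt{\log\log T}\quad\text{for all but $o(T)$ integers }|B|<T.
\end{equation}
This holds if $\#\Cl(K)[q]$ has bounded average over quadratic fields $K$ for every prime $q\mid n$. In particular, it holds unconditionally when $n$ is a power of $3$.
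\end{corx}

We do not prove \eqref{eq:cond} for other $n$; the corollary shows that some such bound on class groups is unavoidable. For primes $n>3$, the Cohen--Lenstra assumption that gives a positive proportion in \cite[\S7]{DKKRSW} now gives $100\%$.

The threshold in Theorem~\ref{thm:C} is that of Erd\H os and R\'enyi \cite{ER} for random subset sums. Our proof, by a second moment of class group characters, is closest to the work of Green and Soundararajan \cite{GS}. They found a Gaussian transition for the integers covered by the forms $x^2+dy^2$ with $d$ small; see also \cite{BG}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:criterion} proves Theorem~\ref{thm:A}. Section~\ref{sec:sums} evaluates sums over $C$, and Section~\ref{sec:general} deduces Theorem~\ref{thm:C} and Corollary~\ref{cor:D}. Section~\ref{sec:torsion} contains the estimate for $3$-torsion, and Section~\ref{sec:failures} proves Theorem~\ref{thm:B}.

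\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is large, $L=\log T$ and $L_2=\log\log T$. The number $\eps>0$ is small and may change from line to line. Implied constants depend at most on $n$ and $\eps$. We write $\omega(m)$ for the number of distinct primes dividing $m$.

\subsection{Quadratic orders}
Let $K$ be a quadratic field with discriminant $d_K$ and character $\chi_K$, and let $\OO$ be its order of conductor $f$. A subscript $p$ denotes the tensor product with $\Z_p$. The group $\Pic(\OO)$ is the quotient of the finite id\`eles of $K$ by $K^\times\prod_p\OO_p^\times$. Writing $G=\Pic(\OO)/n\Pic(\OO)$, we obtain homomorphisms $\iota_p\colon K_p^\times\to G$ with $\sum_p\iota_p(\gamma)=0$ for $\gamma\in K^\times$.

Taking $\gamma=p$ shows that $\iota_p$ kills $\Q_p^\times\OO_p^\times$. In particular $\iota_p(\bar u)=-\iota_p(u)$. As $\iota_p$ also kills $n$th powers, its image has order at most a constant $J=J(n)$. The kernel of $G\to\Cl(K)/n\Cl(K)$ is generated by the groups $\iota_p(\OO_{K,p}^\times)$ for $p\mid f$, so
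\begin{equation}\label{eq:order}
\#\Cl(K)[n]\le\#G\le J^{\omega(f)}\,\#\Cl(K)[n].
\end{equation}

\subsection{Cubic fields}\label{sec:cubic}
Write $h_3(K)=\#\Cl(K)[3]$. Davenport and Heilbronn \cite{DH} proved that
\begin{equation}\label{eq:DH}
\sum_{|d_K|\le X}h_3(K)\ll X.
\end{equation}
Scholz \cite{Sch} proved that $h_3(\Q(\sqrt d))\le h_3(\Q(\sqrt{-3d}))$ for $d>0$.

By Hasse \cite{Has}, the pairs $\{\chi,\bar\chi\}$ of characters of order $3$ of $\Pic(\OO)$ are in bijection with the isomorphism classes of cubic fields $E$ such that $d_Kf^2=d_Em^2$ for some integer $m\ge1$. The character $\chi$ cuts out $EK/K$. Hence $E_p$ determines $K_p$, and determines $\chi\circ\iota_p$ up to inversion.

Give each cubic \'etale $\Q_p$-algebra $E_p$ the probability
\[
\mu_p(E_p)=\frac{1}{1+p^{-1}+p^{-2}}\cdot\frac{|d_{E_p}|_p}{\#\Aut(E_p)}.
\]
Let $d$ be squarefree. By Taniguchi and Thorne \cite[Thm.~1.3 and \S6]{TT}, the number of cubic fields with $|d_E|<X$ and prescribed algebras $E_p$ for $p\mid d$ is
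\begin{equation}\label{eq:TT}
\frac{X}{3\zeta(3)}\prod_{p\mid d}\mu_p(E_p)+O(X^{5/6}d^2).
\end{equation}
This remains true if the $O(X^{1/2})$ cyclic fields are omitted.

\subsection{Analytic tools}
Let $r\in\{1,2\}$, and consider the cuspidal automorphic representations of $\mathrm{GL}_r$ over $\Q$ with central character of finite order and analytic conductor at most $X$. By Thorner and Zaman \cite[Thm.~1.2]{TZ}, their $L$-functions have in total
\begin{equation}\label{eq:TZ}
O\bigl((XT)^{10^7r^4\eta}\bigr)
\end{equation}
zeros with $\re s>1-\eta$ and $|\im s|\le T$, for $0\le\eta\le1$.

Let $\rho\ge0$ be multiplicative, with $\rho(p^k)\le O(1)^k$ and $\rho(m)\ll m^\eps$ for all $\eps>0$. Shiu's theorem \cite{Shiu} states that
\begin{equation}\label{eq:Shiu}
\sum_{\substack{x-y<m\le x\\ m\equiv a\ (q)}}\rho(m)\ll\frac{y}{\varphi(q)\log x}\exp\Bigl(\sum_{p\le x}\frac{\rho(p)}p\Bigr)
\end{equation}
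if $\gcd(a,q)=1$, $x^{1/4}<y\le x$ and $q<y^{3/4}$. The constant depends only on those in the hypotheses.

Finally, let $\mathcal D(z)$ be the set of products of at most $L_2^2$ distinct primes $p\le z$. For any complex numbers $\sigma_p$, expanding the product gives
\begin{equation}\label{eq:trunc}
\prod_{p\le z}\sigma_p=\sum_{d\in\mathcal D(z)}\prod_{p\mid d}(\sigma_p-1)+O\Bigl(2^{-L_2^2}\prod_{p\le z}\bigl(1+2|\sigma_p-1|\bigr)\Bigr).
\end{equation}
We use this only with $z\le T^{1/L_2^3}$, so that every $d\in\mathcal D(z)$ is $T^{o(1)}$.

\section{Local and global solubility}\label{sec:criterion}

\subsection{The local sets}
Let $K=\Q(\sqrt{-AB})$ and $\OO=\Z[\sqrt{-AB}]$. The lattice $M=A\Z+\sqrt{-AB}\,\Z$ is an ideal of $\OO$, not necessarily invertible. With $u=Ax+y\sqrt{-AB}\in M$, equation \eqref{eq:gfe} reads $\Nm u=ACz^n$.

\begin{definition}
An element $u\in M_p\cap K_p^\times$ is \emph{$\ell$-admissible} if either $v_p(\Nm u/A)=\ell$, or both $u\notin pM_p$ and $v_p(\Nm u/A)\in\ell+n\Z_{>0}$. We define $W_p(\ell)$ as the image under $\iota_p$ of the $\ell$-admissible elements.
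\end{definition}

Admissibility is preserved by conjugation and by multiplication by $\OO_p^\times$. In particular, $W_p(\ell)=-W_p(\ell)$.

\begin{lemma}\label{lem:local}
Let $p$ be odd.
\begin{enumerate}
\item[(a)] If $p\nmid AB$ is inert in $K$, then $W_p(\ell)$ is $\{0\}$ for even $\ell$ and empty for odd $\ell$.
\item[(b)] If $p\nmid AB$ is split, then $W_p(\ell)=\{\ell g_p,(\ell-2)g_p,\dots,-\ell g_p\}$, where $g_p\in G$ is the class of a prime above $p$.
\item[(c)] If $v_p(AB)=1$, then $W_p(\ell)=\{0\}$ for all $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\OO_p$ is maximal. In (a) and (c), the group $K_p^\times/\Q_p^\times\OO_p^\times$ has order at most $2$, so $\iota_p=0$. The form $Ax^2+By^2$ attains exactly the even valuations in (a), and all valuations in (c). In (a) its primitive values are units. This proves both cases.

In (b) we have $M_p=\Z_p^2$. An element whose coordinates have valuations $i,j$ maps to $(i-j)g_p$. Admissible elements of the first kind have $i+j=\ell$, and those of the second kind map to $\pm\ell g_p$.
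\end{proof}

\begin{remark}
At the remaining primes, $W_p(\ell)$ is found by a finite search. Choose $e$ with $p^e\OO_{K,p}\subseteq pM_p$. If $u$ is of the second kind and $v_p(\Nm u)>2e+2n$, then $K_p=\Q_p^2$ and one coordinate of $u$ is divisible by $p^{e+n}$. Dividing it by $p^n$ preserves admissibility and $\iota_p(u)$. So we may bound $v_p(\Nm u)$, which leaves finitely many cosets of $\OO_p^\times$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:A}}
In this proof, admissible at $p$ means $v_p(C)$-admissible.

(i) If $u$ is admissible, then $\Nm u=ACep^{nk}$ with $e\in\Z_p^\times$ and $k\geq 0$. The pair $(e^{(n-1)/2}u,\,ep^k)$ gives a primitive solution. Conversely, a primitive solution with $z\ne0$ gives an admissible $u$. If $z=0$, then $K_p=\Q_p^2$ and exactly one coordinate of $u\in M_p\smallsetminus pM_p$ vanishes. Replacing that coordinate by a suitable large power of $p$ makes $u$ admissible.

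(ii) A primitive integer solution gives $u\in K^\times$ that is admissible at every $p$, and $\sum_p\iota_p(u)=0$.

Conversely, let $S$ be the set of primes dividing $2ABC$. Choose admissible $u_p$ for $p\in S$ with $\sum\iota_p(u_p)=0$, and put $u_p=1$ for $p\notin S$. There are $\gamma\in K^\times$ and a finite id\`ele $(t_p)$ such that $\gamma\in u_pt_p^n\OO_p^\times$ for all $p$. We may multiply $(t_p)$ by any $\beta\in K^\times$ and $\gamma$ by $\beta^n$. By weak approximation, we arrange that $t_p\in\OO_p^\times$ for $p\in S$. Next, taking $\beta\in\Q^\times$ prime to $S$, we also arrange that $t_p\in\OO_p\smallsetminus p\OO_p$ for $p\notin S$.

For $p\notin S$ the ring $\OO_p/p\OO_p$ is reduced, so $t_p^n\notin p\OO_p$. Thus $\gamma$ is admissible at every prime. It follows that $\gamma\in M$, and that every valuation of $\Nm\gamma/AC$ is a nonnegative multiple of $n$. Since $n$ is odd, $\Nm\gamma=ACz^n$ with $z\in\Z$. If $p\mid z$ then $\gamma\notin pM$, so the solution is primitive.\qed

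\begin{example}
For $x^2+29y^2=3z^3$ we have $G\cong\Z/3\Z$, generated by $g_3$. The primes $2$ and $29$ ramify in the maximal order $\OO$ and contribute $\{0\}$. The sum is $\{\pm g_3\}$, which recovers the failure found in \cite[\S8]{DG}.
\end{example}

\subsection{Characters}\label{sec:chars}
From now on $A=1$. For $-B$ not a square, write $-4B=d_Kf^2$, $G_B=G$ and $h_B=\#G_B$. When $B$ is fixed, we say that $C$ is soluble, is locally soluble or fails if $\Y_{B,C}$ does so. None of these depends on the sign of $C$, so sums over $C$ will run over $1\le C<T$.

For a character $\chi$ of $G_B$, let $\phi_p(\ell;\chi)$ be the mean of $\chi$ on $W_p(\ell)$, or $0$ if this set is empty. It is real. For $p\nmid 2B$, the value $\phi_p(1;\chi)$ is $\re\chi(g_p)$ if $p$ splits and $0$ otherwise. For a group $H$ of characters, put
\[
\phi(C;\chi)=\prod_p\phi_p(v_p(C);\chi),\qquad Z_H(C)=\sum_{\chi\in H}\phi(C;\chi).
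\]
These vanish unless $C$ is locally soluble. In that case, $Z_H(C)/\#H$ is the proportion of tuples in $\prod_pW_p(v_p(C))$ whose sum is killed by $H$. We write $Z(C)$ when $H$ is the full dual group. By Theorem~\ref{thm:A}, a locally soluble $C$ fails if and only if $Z(C)=0$.

\section{Sums over $C$}\label{sec:sums}

Put $\eta=10^{-10}$ and $Y=\exp(L_2^2)$. We call $B$ \emph{good} if $|B|<T$, $-B$ is not a square, $f\le L^3$, and the following functions have no zeros with $\re s>1-\eta$ and $|\im s|\le T$: the function $L(s,\chi_K)$, and the Hecke $L$-functions $L(s,\psi)$ of all characters $\psi\ne1$ of $G_B$.

\begin{lemma}\label{lem:good}
All but $O(T/L^3)$ integers $|B|<T$ are good. If $n=3$, the sum of $h_B$ over the remaining $B$ with $-B$ not a square is $O(T/L^2)$.
\end{lemma}

\begin{proof}
A character $\psi\ne1$ has odd order, so it differs from its Galois conjugate $\psi^{-1}$. Hence $L(s,\psi)$ belongs to a cuspidal representation of $\mathrm{GL}_2$, with analytic conductor $O(T)$ and central character $\chi_K$. By \eqref{eq:TZ}, only $O(T^{1/10})$ fields $K$ arise from $B$ violating the condition on zeros. Each gives at most $L^3$ values of $B$ with $f\le L^3$, and $h_B\ll T^{1/2+\eps}$.

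There are $O(T/L^3)$ values of $B$ with $f>L^3$. For $n=3$, \eqref{eq:order} and \eqref{eq:DH} bound the sum of $h_B$ over them by $O(\sum_{f>L^3}Tf^{\eps-2})$.
\end{proof}

\begin{lemma}\label{lem:SD}
Let $B$ be good. Let $F(C)=\prod_pF_p(v_p(C))$, where $|F_p(\ell)|\le2$, $|F_p(0)|\le1$, and $F_p(0)=1$ for $p\nmid2f$. Suppose that there are characters $\psi_j$ of $G_B$ and complex numbers $a_j$, with $\sum|a_j|\le3$, such that for $p\nmid 2B$,
\[
F_p(1)=\sum_ja_j\re\psi_j(g_p)\ \text{ if $p$ splits},\qquad F_p(1)=0\ \text{ if $p$ is inert}.
\]
Put
\[
\alpha=\frac12\sum_{\psi_j=1}a_j,\qquad\fS(F)=\prod_{p\le Y}\Bigl(1-\frac1p\Bigr)^\alpha\sum_{\ell\ge0}\frac{F_p(\ell)}{p^\ell}.
\]
Then $\fS(F)\ll L_2^{O(1)}$ and
\[
\sum_CF(C)=TL^{\alpha-1}\Bigl(\frac{\fS(F)}{\Gamma(\alpha)}+O(L^{-1+\eps})\Bigr).
\]
If $\alpha=0$, the sum is $O(TL^{-10})$.
\end{lemma}

\begin{proof}
We follow the Selberg--Delange method \cite[Ch.~II.5]{Ten}, keeping track of uniformity in $B$. Redefine $F_p(1)=\alpha$ for $p>T$; this changes neither the sum nor $\fS(F)$. Let $\lambda_\psi(p)$ be the $p$th coefficient of $L(s,\psi)$. For $p\le T$ with $p\nmid2B$,
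\[
F_p(1)-\alpha=\alpha\chi_K(p)+\frac12\sum_{\psi_j\ne1}a_j\lambda_{\psi_j}(p).
\]
There are $O(L)$ primes dividing $2B$. Since $B$ is good, the explicit formula \cite[\S5.6]{IK} gives
\[
\sum_{p\le x}(F_p(1)-\alpha)\ll x^{1-\eta}L^3
\]
for $x\le T$, and hence for all $x$.

The Dirichlet series of $F$ is $\zeta(s)^\alpha U(s)$, where
\[
U(s)=\prod_p(1-p^{-s})^\alpha\sum_{\ell\ge0} F_p(\ell)p^{-\ell s}
\]
is holomorphic for $\re s>\frac12$. Suppose that $1-2/L_2^2\le\re s\le2$ and $|\im s|\le L^{20}$. By partial summation, the factors with $p>Y$ have product $1+O(L^{-20})$. Each other factor has absolute value at most $1+O(1/p)$. Therefore $U(s)\ll L_2^{O(1)}$ and $U(1)=\fS(F)+O(L^{-19})$.

Since $|F|$ is bounded by the divisor function, Perron's formula on $\re s=1+1/L$, truncated at height $L^{20}$, has error $O(TL^{-10})$. Move the contour to $\re s=1-1/L_2^2$, leaving a Hankel loop of radius $1/L$ about $s=1$. We stay in the classical zero-free region of $\zeta$, and the segments outside the loop contribute $O(TL^{-10})$. If $\alpha=0$, the loop contributes nothing. In general, Cauchy's estimate shows that on the loop
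\[
\zeta(s)^\alpha U(s)/s=(s-1)^{-\alpha}\bigl(U(1)+O(|s-1|L_2^{O(1)})\bigr).
\]
Hankel's formula for $1/\Gamma(\alpha)$ completes the proof.
\end{proof}

\section{Statistics for odd $n$}\label{sec:general}

For nonzero $B\in\Z_p$, put
\[
\sigma_p(B)=(1-1/p)^{-1/2}\operatorname{vol}\{C\in\Z_p:\Y_{B,C}(\Z_p)\ne\emptyset\},
\]
and for integers $B\neq0$ put $\fS_B=\prod_{p\le Y}\sigma_p(B)$. Every unit $C$ gives a $\Z_p$-point. So $\sigma_p(B)^{\pm1}=1+O(1/p)$ and $\fS_B^{\pm1}\ll L_2^{O(1)}$. For good $B$, Lemma~\ref{lem:SD} with $F(C)=\phi(C;1)$ gives
\begin{equation}\label{eq:locB}
\#\{1\le C<T\text{ locally soluble}\}=(1+o(1))\,\fS_BT/\sqrt{\pi L}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:C}}
We may assume that $B$ is good and that $\omega(f)\le L_2^{1/4}$. Write $h=h_B=2^k$. Then $k=k_n(B)+O(L_2^{1/4})$ by \eqref{eq:order}. Choose $C$ uniformly from the set in \eqref{eq:locB}, and let $\mathbf E$ denote expectation. Let $w$ count the primes $p\nmid2B$ with $v_p(C)=1$, and let $w'$ count the primes with $p^2\mid C$.

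For $|t|=1$ with $t$ near $1$, Lemma~\ref{lem:SD} applies to $t^w\phi(C;1)$ with $\alpha=t/2$. It gives
\[
\mathbf E\,t^w=L^{(t-1)/2}\exp\bigl(O(|t-1|\log L_2)\bigr)+o(1).
\]
Take $t=\exp(i\theta/\sqrt{L_2/2})$ with $\theta$ fixed. By L\'evy's continuity theorem, the distribution function of $(w-L_2/2)/\sqrt{L_2/2}$ tends to $\Phi$, uniformly in its argument and in $B$. The lemma also gives $\mathbf E\,2^{w'}\ll L_2^{O(1)}$, so $w'\le L_2^{1/4}$ with probability $1-o(1)$.

First let $H$ be any group of characters of $G_B$ of order $2^{k'}\le L$, where $k'$ is real. Each nontrivial character has $\alpha=0$, so $\mathbf E\,Z_H=1+o(1)$. We always have $Z_H\ge0$, and for soluble $C$,
\[
Z_H(C)\ge\#H\prod_p\#W_p(v_p(C))^{-1}\ge2^{k'-w}J^{-w'-\omega(2f)}.
\]
By Markov's inequality, the probability that $C$ is soluble and $w\le k'-L_2^{1/3}$ is $o(1)$. If $h>L$, choose $H$ with $L/n<\#H\le L$. Then $k'>L_2$, and both sides in Theorem~\ref{thm:C} are $o(1)$.

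Now assume $h\le L$, so that we may take $k'=k$ above. For $\chi,\chi'\ne1$, the function $2^w\phi(C;\chi)\phi(C;\chi')$ has $\alpha=\frac12$ if $\chi'=\chi^{\pm1}$, and $\alpha=0$ otherwise. Hence
\[
\mathbf E\,2^w(Z-1)^2\ll 2^kL_2^{O(1)}.
\]
So the probability that $C$ fails and $w\ge k+L_2^{1/3}$ is $o(1)$. The probability that $|w-k|<L_2^{1/3}$ is also $o(1)$. Thus, outside an event of probability $o(1)$, solubility is equivalent to $w\ge k$. The theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor:D}}
We claim that, for $j\in\{-1,1,2\}$,
\begin{equation}\label{eq:meanS}
\frac1{2T}\sum_{0<|B|<T}\fS_B^j\longrightarrow\prod_p\int_{\Z_p}\sigma_p(B)^j\,dB\in(0,\infty).
\end{equation}
For $p\nmid2B$ we have $\sigma_p(B)=1+\frac1{2p}\bigl(\frac{-B}p\bigr)+O(p^{-2})$, so the product converges absolutely.

Let $q_p$ be the least power of $p$ exceeding $Y$. As $\sigma_p(B)$ depends only on $B\Z_p^{\times2}$, it is determined by $B$ modulo $q_p$ unless $q_p\mid4B$. For $d\in\mathcal D(Y)$ we have $\prod_{p\mid d}q_p=T^{o(1)}$. By the Chinese remainder theorem, the mean of $\prod_{p\mid d}(\sigma_p(B)^j-1)$ therefore equals the product of the local means, with error $\ll Y^{-1/2}O(1)^{\omega(d)}/d$. These errors sum to $o(1)$. Applying \eqref{eq:trunc} to the $\sigma_p(B)^j$ and to their means proves the claim.

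Lemma~\ref{lem:good}, \eqref{eq:locB} and \eqref{eq:meanS} give the asymptotic for $N_n^\loc(T)$, with
\[
\kappa_n=\frac4{\sqrt\pi}\prod_p\int_{\Z_p}\sigma_p(B)\,dB.
\]
Let $\Phi_B$ be the main term in Theorem~\ref{thm:C}. By the case $j=2$, any set of $o(T)$ values of $B$ has total weight $\sum\fS_B=o(T)$. So $N_n(T)\sim N_n^\loc(T)$ if and only if $\sum_B\fS_B(1-\Phi_B)=o(T)$. By Cauchy--Schwarz and the cases $j=2,-1$, this is equivalent to $\sum_B(1-\Phi_B)=o(T)$, and hence to \eqref{eq:cond}.

Finally, suppose that the $q$-torsion has bounded average for each prime $q\mid n$. Summing over $f$ gives $\sum_{|B|<T}\#\Cl(K)[q]\ll T$, so $\#\Cl(K)[q]\le L_2$ for almost all $B$. Since $\#\Cl(K)[n]\le\prod_q\#\Cl(K)[q]^{v_q(n)}$, almost all $B$ satisfy $k_n(B)\ll\log L_2$. For $q=3$, the hypothesis is \eqref{eq:DH}.\qed

\section{Pairs of $3$-torsion classes}\label{sec:torsion}

This section proves the following estimate.

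\begin{proposition}\label{prop:moment}
We have $\displaystyle\sum_{|d_K|\le T}h_3(K)\min\{h_3(K),L\}\ll TL^\eps$.
\end{proposition}

By Scholz's inequality, \eqref{eq:DH} and dyadic decomposition, it suffices to treat $d_K=-D$ with $T/2<D\le T$. Put $P=T^{1/4}$. We will encode a subgroup of order $9$ in $\Cl(K)[3]$ by four integers of size about $P$, together with a lattice for which there are few choices.

\subsection{Lattices}
Embed $K$ in $\mathbb C$, put $\delta=i\sqrt D$, and write $\br\alpha=(\alpha-\bar\alpha)/\delta$. Thus $\br{\OO_K}=\Z$. We write $\Cl(K)[3]$ multiplicatively and choose a basis of it. For each basis element $c$, take an ideal $\mathfrak b\in c$, write $\mathfrak b^3=(\gamma)$, and set $I_c=\gamma^{-1/3}\mathfrak b\subset\mathbb C$. Taking products defines lattices $I_c$ for all $c\in\Cl(K)[3]$, with
\[
I_1=\OO_K,\qquad I_cI_{c'}=I_{cc'},\qquad\bar I_c=I_{c^{-1}}.
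\]
Each has covolume $\sqrt D/2\asymp P^2$, and $\br{v\bar w}$ is a unimodular pairing on $I_c$.

For nonzero $v\in I_c$, the product $v\bar I_c$ is an integral ideal in the class $c^{-1}$, with norm $|v|^2$ and cube $(v^3)$. If $c\ne1$, this ideal differs from its conjugate, so $\br{v^3}\ne0$. Let $\lambda(c)P$ be the length of a shortest nonzero vector of $I_c$. Then $\lambda(c)\ll1$.

Call $c\ne1$ \emph{exceptional} if $\lambda(c)<1/L$, or if some primitive $v\in I_c$ has $|v|\le PL^2$ and $\omega(\br{v^3})>40L_2$.

\begin{lemma}\label{lem:exc}
There are $O(T/L^2)$ pairs $(D,c)$ with $c$ exceptional.
\end{lemma}

\begin{proof}
We use Eisenstein's construction of a binary cubic form from a class of order $3$. For a basis $v,w$ of $I_c$, consider the integers $f_j=\br{v^{3-j}w^j}$ with $0\le j\le3$. Expanding gives
\[
f_1^2-f_0f_2=|v|^2,\qquad f_1f_2-f_0f_3=2\re v\bar w,\qquad f_2^2-f_1f_3=|w|^2.
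\]
So $(f_j)$ determines the norm form of $I_c$, and hence $D$ and $\{c,c^{-1}\}$.

Suppose that $\lambda\le\lambda(c)<2\lambda$, and let $v$ be a shortest vector. There are $\gg\lambda^{-2}$ choices of $w$ with $|w|\ll P/\lambda$. They give distinct $f_1$, since $f_0\ne0$. We have $f_j\ll P\lambda^{3-2j}$, and $f_0\ne0$ forces $P\lambda^3\gg1$. There are therefore $O(P^4)$ possible quadruples, and $O(T\lambda^2)$ possible pairs $(D,c)$. Summing over dyadic $\lambda<1/L$ handles the first condition.

If $\lambda(c)\ge1/L$, a primitive $v$ with $|v|\le PL^2$ extends to a basis with $|w|\ll PL^2$. Then every $f_j\ll PL^6$. Since $\sum_{m\le x}2^{\omega(m)}\ll x\log x$, the number of such quadruples with $\omega(f_0)>40L_2$ is $\ll P^4L^{25}2^{-40L_2}\ll T/L^2$.
\end{proof}

\subsection{Identities}
Let $c_1,c_2,c_3$ be nontrivial classes in $\Cl(K)[3]$ with $c_1c_2c_3=1$, and put $c_4=c_2c_1^{-1}$. For nonzero $v_i\in I_{c_i}$, define
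\[
\alpha_0=v_1v_2v_3,\qquad\alpha_i=v_i^3,\qquad z_i=|v_i|^2\qquad(1\le i\le3),
\]
\[
y_j=\br{\alpha_j}\quad(0\le j\le3),\qquad\Delta=y_0^3-y_1y_2y_3 .
\]
The elements $b_1=\bar v_2v_3$, $b_2=\bar v_3v_1$ and $b_3=\bar v_1v_2$ all lie in $I_{c_4}$. Define
\[
\beta\colon\Z^3\to I_{c_4},\quad\beta(x)=\sum_ix_ib_i,\qquad u=\bigl(\br{b_2\bar b_3},\br{b_3\bar b_1},\br{b_1\bar b_2}\bigr)\in\Z^3.
\]
The vector $u$ consists of the minors of $\beta$, so $\beta(u)=0$. Let $S$ be the endomorphism of $\Z^3$ given by
\[
S(x_1,x_2,x_3)=(y_1y_2x_3,\ y_0y_2x_1,\ y_0^2x_2).
\]

\begin{lemma}
For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{gather}
\beta(Su)=-\Delta\,\bar v_1\bar v_2^2,\qquad\beta(S^2u)=-y_0y_2\Delta\,v_1^2v_2,\label{eq:id1}\\
y_0u_i^2-y_iu_ju_k=z_i\Delta,\label{eq:id2}\\
y_0\alpha_i=y_i\alpha_0-z_iu_i.\label{eq:id3}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is homogeneous in $\delta$ and in each $|v_i|$. So we may take $|v_i|=1$ and replace $\br x$ by $[x]=x-x^{-1}$. Put $s=\alpha_0$. Then $u_i=[\alpha_i/s]$ and $\alpha_1\alpha_2\alpha_3=s^3$. Using $[x/s]=[x]/s-[s]/x$, the three terms of $v_1v_2^2\beta(Su)$ are
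\begin{align*}
[\alpha_1][\alpha_2][\alpha_3/s]\,s&=[\alpha_1][\alpha_2][\alpha_3]-[s][\alpha_1][\alpha_2]\,\alpha_1\alpha_2/s^2,\\
[s][\alpha_2][\alpha_1/s]\,\alpha_1\alpha_2/s&=[s][\alpha_1][\alpha_2]\,\alpha_1\alpha_2/s^2-[s]^2[\alpha_2]\,\alpha_2/s,\\
[s]^2[\alpha_2/s]\,\alpha_2&=[s]^2[\alpha_2]\,\alpha_2/s-[s]^3.
\end{align*}
Their sum is $-\Delta$, as required. Exchanging $v_1$ and $v_2$ in this identity and conjugating gives
\[
y_0y_1u_2b_1+y_1y_2u_3b_2+y_0^2u_1b_3=-\Delta v_1^2v_2 .
\]
Multiplying by $y_0y_2$ gives the second identity in \eqref{eq:id1}.

Applying $x\mapsto\br{x\bar b_3}$ to the first identity and dividing by $y_2$ gives \eqref{eq:id2} for $i=1$. The other cases follow by cyclic symmetry. Finally, \eqref{eq:id3} follows from $\br{\alpha_i\bar\alpha_0}=z_iu_i$.
\end{proof}

\subsection{Configurations}
Fix $0<\eps<\frac12$ for the rest of this section, and put $R=L^\eps$. Let $\lambda$ be a power of $2$ with $1/(2L)\le\lambda\ll1$, and put $V=RP/\lambda$. A \emph{configuration of scale $\lambda$} is a choice of $D$, $c_i$ and $v_i$ as above such that
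\begin{enumerate}
\item[(C1)] $\lambda P\le|v_1|<2\lambda P$, $\ V/2\le|v_2|,|v_3|\le2V$, and $\lambda(c_4)\ge\lambda$;
\item[(C2)] $|\Delta|\ge(|v_1v_2v_3|/\sqrt D)^3$;
\item[(C3)] $\gcd(y_0,y_1y_2y_3)=1$.
\end{enumerate}

\begin{lemma}\label{lem:upper}
The number of configurations of scale $\lambda$ is $\ll TR^8\lambda^{-4}L_2^{O(1)}$.
\end{lemma}

\begin{proof}
Put $Y_0=R^2P/\lambda$, $Y_1=\lambda^3P$ and $Y_2=Y_3=R^3P/\lambda^3$. Each is $T^{1/4+o(1)}$. A configuration has $y_j\ll Y_j$ and $|\Delta|\asymp Y_0^3=Y_1Y_2Y_3$. By (C3), $\Delta$ is coprime to $y_0y_1y_2y_3$; in particular $y_0\ne0$. Attach to the configuration the vector $y=(y_0,\dots,y_3)$ and the lattice
\[
\Lambda=\Z u+\Z Su+\Z S^2u+\Delta\Z^3.
\]

\emph{Step 1: each pair $(y,\Lambda)$ arises from $O(1)$ configurations.} Take two configurations with the same pair, and mark the data of the second by primes. By \eqref{eq:id1} we have $\beta(\Lambda)\subseteq\Delta I_{c_4}$, so $\beta(u')/\Delta\in I_{c_4}$. Also $|v_i'|\asymp|v_i|$, so
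\[
|u_i'b_i|\ll|v_1v_2v_3|^2/P^2\ll P^2Y_0^2,\qquad|\beta(u')/\Delta|\ll P^2/Y_0=\lambda P/R^2.
\]
As $\lambda(c_4)\ge\lambda$, this forces $\beta(u')=0$. By \eqref{eq:id2}, $u$ and $u'$ are nonzero, so $\beta$ has rank $2$ and $u'=ru$ with $r\in\Q^\times$. Then \eqref{eq:id2} gives $z_i'=r^2z_i$.

Choose $i$ with $u_i\ne0$. Taking norms in \eqref{eq:id3} gives
\[
y_0^2z_i^3=y_i^2z_1z_2z_3-y_iz_iu_i\Tr\alpha_0+z_i^2u_i^2,
\]
so $\Tr\alpha_0'=r^3\Tr\alpha_0$. Since $Dy_0^2=4z_1z_2z_3-(\Tr\alpha_0)^2$, we get $D'=r^6D$. Both discriminants are fundamental, so $D'=D$ and $r=\pm1$. Given $r$, we know $\alpha_0'$, and then each $\alpha_i'$ by \eqref{eq:id3}. This determines $c_i'$, and leaves at most three choices for $v_i'$.

\emph{Step 2: the number of lattices $\Lambda$ for a given $y$.} Put $m=y_1y_2^2$. The operator $\theta=y_0^{-1}S$ on $(\Z/\Delta)^3$ satisfies $\theta^3=m$. It makes $(\Z/\Delta)^3$ a free module of rank one over $\Z[\theta]/(\Delta,\theta^3-m)$, generated by $(1,0,0)$. Thus $\Lambda$ corresponds to an ideal of this ring.

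Let $v_p(\Delta)=k\geq 1$. The order $\Z_p[\theta]/(\theta^3-m)$ is maximal if $p\ne3$, and has index at most $3$ in the maximal order if $p=3$. It therefore has at most $A_0(k+1)^3$ ideals containing $p^k$, for an absolute constant $A_0$.

When $k=1$ we need a sharper bound. Suppose that $p\mid u$. Then \eqref{eq:id2} shows that $p$ divides each $z_i$, so $p^3\mid\Nm\alpha_j$ for all $j$. As $p\nmid y_0$, we have $p\nmid\alpha_0$. Hence $p=\p\bar\p$ splits, with $\bar\p\nmid\alpha_0$. Since $\alpha_1\alpha_2\alpha_3=\alpha_0^3$, it follows that $\p^3\mid\alpha_j$ for all $j$. Then $\delta y_j\equiv-\bar\alpha_j\pmod{\p^3}$, which gives $p^3\mid\Delta$, a contradiction.

So $u\not\equiv0\pmod p$. The congruences $y_0u_i^2\equiv y_iu_ju_k$ from \eqref{eq:id2}, together with $y_0^3\equiv y_1y_2y_3$, show that $Su$ is proportional to $u$ modulo $p$. Thus $\Lambda$ reduces to an eigenline of $\theta$. There is one eigenline for each cube root of $m$ modulo $p$.

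In total there are at most $\rho_m(|\Delta|)$ choices of $\Lambda$. Here $\rho_m$ is the multiplicative function for which $\rho_m(p)$ is the number of cube roots of $m$ modulo $p$, and $\rho_m(p^k)=A_0(k+1)^3$ for $k\ge2$.

\emph{Step 3: the sum over $y$.} Fix $y_0,y_1,y_2$ and put $q=|y_1y_2|\le T^{1/2+o(1)}$. As $y_3$ varies, $\Delta$ runs through the reduced class $y_0^3$ modulo $q$, in an interval of length $O(qY_3)$. The relevant values of $|\Delta|$ are covered by $O(1)$ intervals of length $\asymp qY_3$ to which \eqref{eq:Shiu} applies. With $z=T^{1/L_2^3}$, this gives
\[
\sum_{y_3}\rho_m(|\Delta|)\ll\frac{qY_3}{\varphi(q)L}\exp\Bigl(\sum_{p\le T}\frac{\rho_m(p)}p\Bigr)\ll Y_3L_2^{O(1)}\prod_{p\le z}\Bigl(1+\frac{\rho_m(p)-1}p\Bigr).
\]
For fixed $y_2$, the function $y_1\mapsto\rho_m(p)-1$ has period $p$ and mean zero. So \eqref{eq:trunc} shows that the last product has mean $1+o(1)$ over all integers $y_1\ll Y_1$. The number of configurations is therefore $\ll Y_0Y_1Y_2Y_3L_2^{O(1)}$, which is the stated bound.
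\end{proof}

Put $z_0=L_2/\log L_2$ and $Q=\prod_{p\le z_0}p$. Then $Q=L^{o(1)}$.

\begin{lemma}\label{lem:lower}
Let $H\subseteq\Cl(K)[3]$ be a subgroup of order $9$ containing no exceptional class. For some $\lambda$, there are $\gg(R/(\lambda Q))^4$ configurations of scale $\lambda$ in which $c_1,c_2$ generate $H$.
\end{lemma}

\begin{proof}
Choose $c_1\in H\smallsetminus\{1\}$ with $\lambda(c_1)$ minimal, and let $\lambda\le\lambda(c_1)<2\lambda$. Extend $c_1$ to a basis $c_1,c_2$ of $H$, and let $v_1$ be a shortest vector of $I_{c_1}$. As $v_1$ is primitive, the bilinear form $y_0=\br{v_1v_2v_3}$ on $I_{c_2}\times I_{c_3}$ is nonzero modulo every prime. So we can fix residue classes of $v_2,v_3$ modulo $Q$ on which $\gcd(y_0,Q)=1$.

We take $v_2$ and $v_3$ in the discs of radius $V/100$ about $V$ and $iV\bar v_1/|v_1|$, respectively. Then (C1) holds. Writing $\theta_i=\arg v_i$, we have
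\[
\Delta=\bigl(2|v_1v_2v_3|/\sqrt D\bigr)^3\bigl(\sin^3(\theta_1+\theta_2+\theta_3)-\sin3\theta_1\sin3\theta_2\sin3\theta_3\bigr).
\]
The last factor exceeds $0.9$, so (C2) holds too.

For $i=2,3$, a reduced basis $e,e'$ of $I_{c_i}$ has $|e|\le|e'|\ll P/\lambda$ and $|e||e'|\asymp P^2$. So the chosen residue class meets the disc in a set containing a box
\[
\mathcal V_i=\{v_i^0+Q(ke+k'e'):1\le k\le N,\ 1\le k'\le N'\},
\]
where $N\ge N'\asymp V/(Q|e'|)\gg R/Q$ and $NN'\asymp(R/(\lambda Q))^2$. It remains to show that (C3) holds for almost all pairs in $\mathcal V_2\times\mathcal V_3$. Only primes $p>z_0$ need to be considered.

Almost all elements of $\mathcal V_i$ are primitive. Indeed, the $e'$-coordinate is $O(QN')$, and it vanishes for a proportion at most $1/N'$. So the proportion of imprimitive elements is
\[
\ll\frac1{N'}+\sum_{z_0<p\ll QN'}\Bigl(\frac1p+\frac1{N'}\Bigr)^2=o(1).
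\]

A linear form that is nonzero modulo $p$ vanishes modulo $p$ on a proportion at most $\pi_p=1/p+O(Q/R)$ of $\mathcal V_i$. For a bilinear form on $\mathcal V_2\times\mathcal V_3$, the bound is $2\pi_p$. If $a\neq 0$ and $\omega(a)\le40L_2$, then
\[
\sum_{p\mid a,\ p>z_0}\pi_p\ll\sum_{z_0<p\le L_2\log L_2}\frac1p+\frac1{\log L_2}+\frac{L_2Q}R=o(1).
\]
Since no class of $H$ is exceptional, this applies to $a=y_i$ whenever $v_i$ is primitive. In particular, almost all pairs have $\gcd(y_0,y_1)=1$.

Now fix a primitive $v_3$, and a prime $p\mid y_3$ with $p\nmid y_1$. We claim that the linear form $v_2\mapsto y_0$ is nonzero modulo $p$. Otherwise $p\mid\fa_1\fa_3$, where $\fa_i=v_i\bar I_{c_i}$. Neither factor is divisible by $p$, so $p=\p\bar\p$ with $\p\mid\fa_1$ and $\bar\p\mid\fa_3$. If $\p=\bar\p$, then $p\mid\alpha_1$, so $p\mid y_1$. If $\p\ne\bar\p$, then $\alpha_3\in\bar\p\smallsetminus\p$, so $p\nmid y_3$. Either case is a contradiction.

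Hence for almost all $v_2$, no such $p$ divides $y_0$. The same argument applies with $v_2$ and $v_3$ exchanged, and (C3) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment}}
Let $e(D)$ be the number of exceptional classes, and let $s(D)$ be the number of subgroups of order $9$ in $\Cl(K)[3]$ that contain none. There are $O(L_2)$ scales, so Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
\sum_Ds(D)\ll TR^4Q^4L_2^{O(1)}\ll TL^{5\eps}.
\]
If $h=h_3(K)\ge9$, there are $(h-1)(h-3)/48$ subgroups of order $9$, and each nontrivial class lies in $(h-3)/6$ of them. So either $e(D)\ge(h-1)/16$ or $s(D)\gg h^2$. In all cases,
\[
h\min\{h,L\}\ll1+Le(D)+s(D).
\]
Summing over $D$ and using Lemma~\ref{lem:exc} completes the proof.\qed

\section{Counting failures for $n=3$}\label{sec:failures}

Let $n=3$. By \eqref{eq:order} we have $h_B\ll f^\eps h_3(K)$. Applying Proposition~\ref{prop:moment} for each $f\le T^{1/4}$, and \eqref{eq:DH} for larger $f$, we get $\sum_Bh_B\min\{h_B,L\}\ll TL^\eps$. Here and below, $|B|<T$ and $-B$ is not a square. Let $\mathcal B$ be the set of good $B$ with $h_B\le L$. With Lemma~\ref{lem:good}, we obtain
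\begin{equation}\label{eq:tails}
\sum_{B\in\mathcal B}h_B^2\ll TL^\eps,\qquad\sum_{B\notin\mathcal B}h_B\ll TL^{-1+\eps}.
\end{equation}

\subsection{Reduction to one character}
Let $\mathcal X_B$ contain one member of each pair $\{\chi,\bar\chi\}$ of nontrivial characters of $G_B$. Put $\xi_\chi=2\phi(C;\chi)$. For locally soluble $C$, we have
\[
Z(C)=1+\sum_{\chi\in\mathcal X_B}\xi_\chi,\qquad Z_{\{1,\chi,\bar\chi\}}(C)=1+\xi_\chi .
\]
We say that $\chi$ \emph{obstructs} $C$ if $\xi_\chi=-1$. By \S\ref{sec:chars}, this implies that $C$ fails. Let $\nu(C)$ be the number of $\chi\in\mathcal X_B$ that obstruct $C$.

If $W_p(\ell)\ne\emptyset$, then $\phi_p(\ell;\chi)=(3r-1)/2$, where $r$ is the proportion of $W_p(\ell)$ lying in $\ker\chi$. The denominator of $r$ is at most $J$, so all the $\phi_p(\ell;\chi)$ lie in a fixed finite subset of $[-\frac12,1]$. This has two consequences. First, $\chi$ obstructs $C$ if and only if one factor of $\phi(C;\chi)$ equals $-\frac12$ and all the others equal $1$. Second, products of such factors accumulate only at $0$. So there is an absolute $c_0>0$ such that $|1+\xi_\chi|\ge c_0$ whenever $\chi$ does not obstruct $C$.

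\begin{lemma}\label{lem:single}
For $B\in\mathcal B$, the number of $1\le C<T$ that fail is
\[
\sum_C\nu(C)+O\bigl(Th_B^2L^{-27/32+\eps}\bigr).
\]
\end{lemma}

\begin{proof}
Write $h=h_B$, and let all characters range over $\mathcal X_B$. Lemma~\ref{lem:SD} applies to $\prod_{j=1}^k\phi(C;\chi_j)$, with $2^{k+1}\alpha$ equal to the number of sign choices for which $\prod_j\chi_j^{\pm1}=1$. For $k=2$ we get $\alpha=\frac14$ if $\chi_1=\chi_2$, and $\alpha=0$ otherwise.

For $k=4$, consider quadruples with $\chi_1\ne\chi_2$ and $\chi_3\ne\chi_4$. The four products $\chi_1^{\pm1}\chi_2^{\pm1}$ are distinct, so $\alpha\le\frac18$. There are $O(h^2)$ quadruples of rank $2$ over $\mathbb F_3$. The $O(h^3)$ quadruples of rank $3$ satisfy only one nontrivial relation up to sign, so they have $\alpha\le\frac1{16}$. Those of rank $4$ have $\alpha=0$. Since $h\le L$, the nonnegative quantity
\[
\Psi(C)=\Bigl(\sum_{\chi\ne\chi'}\xi_\chi\xi_{\chi'}\Bigr)^2+\sum_\chi\xi_\chi^2\Bigl(\sum_{\chi'\ne\chi}\xi_{\chi'}\Bigr)^2
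\]
therefore satisfies
\[
\sum_C\Psi(C)\ll TL^\eps\bigl(h^2L^{-7/8}+h^3L^{-15/16}\bigr).
\]

Suppose that $C$ fails and $\nu(C)=0$. Then $\sum_\chi\xi_\chi=-1$. With $\Sigma=\sum_\chi\xi_\chi^2$, it follows that $\Psi(C)\ge(1-\Sigma)^2+c_0^2\Sigma\gg1$. So the number of such $C$ is $O(\sum_C\Psi(C))$. It is also at most
\[
\sum_C\Bigl(\sum_\chi\xi_\chi\Bigr)^2\ll ThL^{-3/4+\eps}.
\]
Since $\min\{hL^{-3/4},h^3L^{-15/16}\}\le h^2L^{-27/32}$, these $C$ are absorbed by the error term.

Finally, the number of $C$ with $\nu(C)\ge1$ differs from $\sum_C\nu(C)$ by at most
\[
\sum_C\nu(C)(\nu(C)-1)\le\sum_C\sum_{\chi\ne\chi'}\xi_\chi^2\xi_{\chi'}^2\ll Th^2L^{-7/8+\eps}.\qedhere
\]
\end{proof}

\subsection{Averaging over cubic fields}
For $\chi\in\mathcal X_B$ and $t\in\mathbb C$, define $F_{B,\chi,t}(C)=\prod_pF_p(v_p(C))$ by
\[
F_p(\ell)=\begin{cases}1&\text{if }\phi_p(\ell;\chi)=1,\\ t&\text{if }\phi_p(\ell;\chi)=-\frac12,\\ 0&\text{otherwise.}\end{cases}
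\]
The coefficient of $t$ in $F_{B,\chi,t}(C)$ is $1$ if $\chi$ obstructs $C$, and $0$ otherwise. For split $p\nmid2B$,
\[
F_p(1)=\frac{1+2t}3+\frac{2(1-t)}3\re\chi(g_p).
\]
So for $|t|=1$ and good $B$, Lemma~\ref{lem:SD} applies with $\alpha=\frac16+\frac t3$. We use the same formula to define $\fS(F_{B,\chi,t})$ when $B$ is not good.

By \S\ref{sec:cubic}, the pairs $(B,\chi)$ correspond to the pairs $(E,m)$ of a noncyclic cubic field and a positive integer with $|d_E|m^2<4T$ and $2\mid d_Em$, via $-4B=d_Em^2$. The algebra $E_p$ and the integer $j=v_p(m)$ determine the order $\OO_p$, and the character $\chi\circ\iota_p$ up to inversion. They therefore determine
\[
\sigma_p(E_p,j;t)=\Bigl(1-\frac1p\Bigr)^{1/6+t/3}\sum_{\ell\ge0}\frac{F_p(\ell)}{p^\ell}.
\]
We encode the condition $2\mid d_Em$ by setting $\sigma_2(E_2,0;t)=0$ for unramified $E_2$. Put
\[
\bar\sigma_p(j;t)=\sum_{E_p}\mu_p(E_p)\sigma_p(E_p,j;t),\qquad\tau_p(t)=(1-p^{-3})\sum_{j\ge0}p^{-2j}\bar\sigma_p(j;t).
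\]

Let $p$ be odd and $j=0$. The totally split, partially split and inert algebras have probabilities $\frac16$, $\frac12$ and $\frac13$, up to $O(1/p)$. They give $F_p(1)=1$, $0$ and $t$, respectively, and $F_p(0)=1$ for every $E_p$. Hence $\bar\sigma_p(0;t)$ and $\tau_p(t)$ are $1+O(p^{-2})$, locally uniformly in $t$. In particular, $\tau(t)=\prod_p\tau_p(t)$ is entire. All terms of $\tau_p(0)$ are nonnegative, and the term with $E_p=\Q_p^3$ and $j=1$ is positive. So $\tau(0)>0$.

\begin{lemma}\label{lem:avg}
Uniformly for $|t|=1$,
\[
\sum_{B\in\mathcal B}\sum_{\chi\in\mathcal X_B}\fS(F_{B,\chi,t})=\tfrac43\tau(t)T+O(TL^{-1+\eps}).
\]
\end{lemma}

\begin{proof}
We have $|\sigma_p|\le1+O(1/p)$, so $\fS(F_{B,\chi,t})\ll L_2^{O(1)}$ for every $B$. By \eqref{eq:tails}, we may extend the sum to all pairs $(E,m)$. We may then discard the $O(T/L^2)$ pairs with $m>L^2$.

Write $d_Em^2=d_Kf^2$, and expand $\prod_{p\le Y}\sigma_p$ by \eqref{eq:trunc}. We have $\sigma_p=1+O(1/p)$ unless $p\mid2f$. By \eqref{eq:order} and \eqref{eq:DH}, the total truncation error is
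\[
\ll2^{-L_2^2}L_2^{O(1)}\sum_fO(1)^{\omega(f)}\frac T{f^2}\ll\frac TL.
\]
For each $m$ and each $d\in\mathcal D(Y)$, we sum over $E$ using \eqref{eq:TT}. The errors total $T^{5/6+o(1)}$. Applying \eqref{eq:trunc} in reverse to the main terms leaves
\[
\frac{4T}{3\zeta(3)}\sum_{m\le L^2}\frac1{m^2}\prod_{p\le Y}\bar\sigma_p(v_p(m);t)+O(T/L).
\]
Since $\bar\sigma_p(0;t)=1+O(p^{-2})$, the products are $O(m^\eps)$. We may therefore extend them to all $p$, and the sum to all $m$, with error $O(T/L)$. The result is $\frac43\tau(t)T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
There are no failures when $-B$ is a square. By \eqref{eq:tails}, the other $B\notin\mathcal B$ account for $O(T^2L^{-1+\eps})$ pairs. Counting both signs of $C$, Lemma~\ref{lem:single} and \eqref{eq:tails} give
\[
N_3^\loc(T)-N_3(T)=2\sum_{B\in\mathcal B}\sum_C\nu(C)+O(T^2L^{-27/32+\eps}).
\]
The main term is the coefficient of $t$ in the polynomial $2\sum_{B\in\mathcal B}\sum_\chi\sum_CF_{B,\chi,t}(C)$. There are $O(T)$ pairs $(B,\chi)$. By Lemmas~\ref{lem:SD} and~\ref{lem:avg}, on the circle $|t|=1$ this polynomial equals
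\[
T^2L^{-5/6}e^{tL_2/3}\,\Theta(t)+O(T^2L^{-3/2+\eps}),\qquad\Theta(t)=\frac{8\,\tau(t)}{3\,\Gamma(\frac16+\frac t3)}.
\]
As $\Theta$ is entire, Cauchy's formula gives
\[
N_3^\loc(T)-N_3(T)=T^2L^{-5/6}\bigl(\tfrac13\Theta(0)L_2+\Theta'(0)\bigr)+O(T^2L^{-27/32+\eps}).
\]
Since $\frac{27}{32}-\frac56=\frac1{96}$, this proves the theorem, with $c'=\Theta'(0)$ and
\begin{equation}\label{eq:c}
c=\frac{8}{9\,\Gamma(1/6)}\prod_p\tau_p(0)>0.
\end{equation}
\qed

\begin{thebibliography}{DKKRSW}

\bibitem[BP]{BP} M. Bhargava and B. Poonen, \emph{The local-global principle for integral points on stacky curves}, J. Algebraic Geom. \textbf{31} (2022).

\bibitem[BG]{BG} V. Blomer and A. Granville, \emph{Estimates for representation numbers of quadratic forms}, Duke Math. J. \textbf{135} (2006).

\bibitem[DG]{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995).

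\bibitem[DH]{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971).

\bibitem[DKKRSW]{DKKRSW} J. Duque-Rosero, C. Keyes, A. Kobin, M. Roy, S. Sankar and Y. Wang, \emph{The integral Hasse principle for stacky curves associated to a family of generalized Fermat equations}, arXiv:2509.13248.

\bibitem[ER]{ER} P. Erd\H os and A. R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. \textbf{14} (1965).

\bibitem[GS]{GS} B. Green and K. Soundararajan, \emph{Covering integers by $x^2+dy^2$}, arXiv:2401.04817.

\bibitem[Has]{Has} H. Hasse, \emph{Arithmetische Theorie der kubischen Zahlk\"orper auf klassenk\"orpertheoretischer Grundlage}, Math. Z. \textbf{31} (1930).

\bibitem[HBP]{HBP} D. R. Heath-Brown and L. B. Pierce, \emph{Averages and moments associated to class numbers of imaginary quadratic fields}, Compos. Math. \textbf{153} (2017).

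\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[San]{San} T. Santens, \emph{The Brauer--Manin obstruction for stacky curves}, arXiv:2210.17184.

\bibitem[Sch]{Sch} A. Scholz, \emph{\"Uber die Beziehung der Klassenzahlen quadratischer K\"orper zueinander}, J. Reine Angew. Math. \textbf{166} (1932).

\bibitem[Shi]{Shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980).

\bibitem[TT]{TT} T. Taniguchi and F. Thorne, \emph{Secondary terms in counting functions for cubic fields}, Duke Math. J. \textbf{162} (2013).

\bibitem[Ten]{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem[TZ]{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. \textbf{378} (2021).

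\end{thebibliography}

\end{document}
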